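# A short proof of Kurilić's theorem on copies of countable scattered linear orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurilić proved that the poset of copies of a countably infinite scattered linear order is homogeneous, atomless and of size continuum, and that its separative quotient is σ-closed. We prove the full theorem with three short lemmas. The only result quoted without proof is Laver's theorem, on which the original proof also rests.

## 1. Introduction

Write $M\hookrightarrow N$ if the linear order $M$ embeds in $N$. An order $L$ is *scattered* if $\mathbb Q\not\hookrightarrow L$. A *copy* of $L$ is a subset of $L$ isomorphic to $L$, and $\mathbb P(L)$ is the set of copies, ordered by inclusion. For copies $A,B$ put

$$A\le^* B\iff \text{for every copy } C\subseteq A,\text{ the set } C\cap B\text{ contains a copy.}$$

The *separative quotient* of $\mathbb P(L)$ is the partial order induced by this preorder. It is *σ-closed* exactly when every sequence $A_0\ge^*A_1\ge^*\cdots$ has a $\le^*$-lower bound. A poset is *homogeneous* if it has a greatest element and is isomorphic to each of its principal ideals. It is *atomless* if below every element there are two elements with no common lower bound.

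**Theorem** (Kurilić [2, Theorem 1.2]). *Let $L$ be a countably infinite scattered linear order. Then $\mathbb P(L)$ is homogeneous, atomless and of size $\mathfrak c$, and its separative quotient is σ-closed.*

The word "countable" in the statement in [2] means countably infinite. For finite $L$ we have $\mathbb P(L)=\{L\}$.

### Previous work

The only earlier proof of the full theorem that I know is the original one; the later papers [4, 5] quote the result from there. For ordinals, finer results come from the Cantor normal form [3, 4].

The proof in [2] starts from Laver's representation of $L$ as a finite sum of hereditarily indecomposable orders, which are built recursively by $\omega$-sums and $\omega^*$-sums. It describes the copies of one such order in terms of that presentation. It then groups the summands of $L$ into four types of blocks and treats the types separately. Finally, it shows by inductions with case analyses that every self-embedding maps each block into itself, so that $\mathbb P(L)$ is the product of the posets of the blocks.

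### What is new

The contribution is the proof, which rests on two observations.

1. **No invariant blocks are needed.** The relation $\le^*$ only asks whether certain sets *contain* a copy. This can be tested on each summand of a shortest decomposition into indecomposables, even though embeddings may move points between summands.
2. **No recursive structure of the summands is needed.** Up to reversal, the copies of an infinite summand are all cofinal in it. From this, one construction gives σ-closure, atomlessness and the cardinality together.

Lemmas 1 and 2 below are classical facts going back to Jullien [1], and we prove them in full. The argument for Lemma 1 is the one used for the uniqueness of shortest decompositions; see [7, §4], where it is credited to Jullien and Pouzet. A version of Lemma 1 also occurs, with a longer proof, as a step towards block invariance in [2, Lemma 6.2]. Lemma 3 streamlines the diagonal construction of [2, Proposition 3.1].

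### The quoted result

A nonempty order $M$ is *indecomposable* if $M\hookrightarrow N_1+N_2$ implies $M\hookrightarrow N_1$ or $M\hookrightarrow N_2$. Pulling the cut back to $M$ shows that this agrees with the usual definition, which considers only $M=N_1+N_2$. The condition extends to finite sums, and it passes to any order mutually embeddable with $M$. A finite indecomposable order is a singleton.

**Fact** (Laver [8]). *Every nonempty countable linear order is a finite sum of indecomposable orders.*

This follows at once from Laver's theorem that countable linear orders are well-quasi-ordered by embeddability. A counterexample minimal under embeddability would not be indecomposable. It would therefore be a sum of two strictly smaller nonempty orders, each a finite sum of indecomposables, a contradiction. We use the Fact only for scattered orders, for which [2, Fact 2.2] quotes a stronger statement.

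## 2. The proof

Call a set $X\subseteq M$ *large in $M$* if $M\hookrightarrow X$.

**Lemma 1.** *Let $L=L_1+\dots+L_m$, with all $L_i$ indecomposable and $m$ as small as possible. A set $X\subseteq L$ is large in $L$ if and only if $X\cap L_i$ is large in $L_i$ for every $i$.*

*Proof.* A union of copies of the $L_i$ is a copy of $L$, which gives "if".

Conversely, let $f:L\to X$ be an embedding. By indecomposability, for each $i$ we can choose $p(i)$ with
$$L_i\hookrightarrow f[L_i]\cap L_{p(i)}.$$
Since $f$ is increasing, $p$ is nondecreasing. It suffices to show that $p$ is the identity.

Suppose that $p(i)>i$ for some $i$, and take the greatest such $i$. Then $i<m$ and
$$i+1\le p(i)\le p(i+1)\le i+1.$$
As $f[L_i]<f[L_{i+1}]$, we get $L_i+L_{i+1}\hookrightarrow L_{i+1}$. So $L_i+L_{i+1}$ is mutually embeddable with $L_{i+1}$, and hence indecomposable. This contradicts the minimality of $m$. The case $p(i)<i$ is symmetric. ∎

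**Lemma 2.** *Let $M$ be scattered and indecomposable. Then no copy of $M$ has a strict upper bound in $M$, or no copy has a strict lower bound in $M$.*

*Proof.* We must show that one of the sets
$$U=\{x\in M: M\hookrightarrow(-\infty,x)\},\qquad V=\{x\in M: M\hookrightarrow(x,\infty)\}$$
is empty. They are disjoint. Otherwise every copy would contain a point with a subcopy on each side, and repeating this inside the subcopies would produce a set ordered like the dyadic rationals in $(0,1)$.

Every self-embedding of $M$ maps $U$ into $U$ and $V$ into $V$. Since $U$ is a final segment, $M$ embeds in $M\setminus U$ or in $U$. In the first case $U=\emptyset$, and in the second $V=\emptyset$. ∎

**Lemma 3.** *Let $M$ be countably infinite, scattered and indecomposable.*

*(a) If $X_0\supseteq X_1\supseteq\cdots$ are large in $M$, there is a copy $D$ of $M$ such that $Y\cap X_n$ is large for every large $Y\subseteq D$ and every $n$.*

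*(b) $M$ has $\mathfrak c$ copies, two of which are disjoint.*

*Proof.* By Lemma 2, reversing the order if necessary, we may assume that no copy has a strict upper bound. Then $M$ has no maximum $x$, since $M\not\hookrightarrow\{x\}$ would give $M\hookrightarrow(-\infty,x)$. Hence no set that is bounded above is large. By indecomposability,

$$\text{if $X$ is large and $b\in M$, then $X\cap(b,\infty)$ is large.}\tag{$*$}$$

Cut $M$ along an increasing cofinal sequence to write $M=I_0+I_1+\cdots$, with every $I_n$ nonempty. Let the $X_n$ be as in (a); for (b), take $X_n=M$. Recursively choose embeddings $f_n:M\to X_n$ such that the sets
$$B_n=f_n[I_0\cup\dots\cup I_n]$$
satisfy $B_0<B_1<\cdots$. This is possible by $(*)$, because $B_n$ is bounded above by any point of $f_n[I_{n+1}]$.

For an infinite set $S=\{s_0<s_1<\cdots\}\subseteq\omega$, put
$$D_S=\bigcup_{k<\omega}f_{s_k}[I_k].$$
Since $k\le s_k$, the $k$-th piece is a nonempty subset of $B_{s_k}$. So $D_S$ is a copy of $M$, distinct sets $S$ give distinct copies, and disjoint sets $S$ give disjoint copies. This proves (b).

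For (a), take $D=D_\omega$. Given $n$, pick $b\in B_n$. Then
$$D\cap(b,\infty)\subseteq\bigcup_{k\ge n}B_k\subseteq X_n.$$
If $Y\subseteq D$ is large, then $Y\cap X_n$ contains $Y\cap(b,\infty)$, which is large by $(*)$. ∎

Part (a) also holds when $M$ is a singleton, with $D=M$.

**Proof of the Theorem.** By the Fact, write $L=L_1+\dots+L_m$ as in Lemma 1.

*σ-closure.* Let $A_0\ge^*A_1\ge^*\cdots$ be copies of $L$, and put $X_n=A_0\cap\dots\cap A_n$. Each $X_n$ is large in $L$: by the definition of $\le^*$, we can shrink $A_n$ successively to copies contained in $A_{n-1},A_{n-2},\dots,A_0$.

By Lemma 1, for each $i$ the sets $X_n\cap L_i$ form a decreasing sequence of large subsets of $L_i$. Let $D_i\subseteq L_i$ be the copy given by Lemma 3(a) for this sequence. Then $D=D_1\cup\dots\cup D_m$ is a copy of $L$.

Fix $n$ and a copy $C\subseteq D$ of $L$. By Lemma 1, each $C\cap L_i\subseteq D_i$ is large in $L_i$. By the choice of $D_i$, so is $C\cap X_n\cap L_i$. By Lemma 1 again, $C\cap X_n$ is large in $L$, and hence so is $C\cap A_n$. Thus $D\le^*A_n$ for all $n$.

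*Homogeneity.* The greatest element is $L$. For any copy $A$, an isomorphism $L\to A$ carries $\mathbb P(L)$ isomorphically onto $\{C\in\mathbb P(L):C\subseteq A\}$.

*Size and atomlessness.* Some $L_i$ is infinite. For each copy $C$ of $L_i$, the set $(L\setminus L_i)\cup C$ is a copy of $L$. By Lemma 3(b) this gives $\mathfrak c$ copies, which is the most a countable order can have. Two of them have an intersection that misses $L_i$, so by Lemma 1 they have no common lower bound. By homogeneity, there is such a pair below every element of $\mathbb P(L)$. ∎

## 3. Remarks

**Comparison with the original proof.** The numbering is that of the arXiv version of [2].

| Step | In [2] | Here |
|---|---|---|
| Input from Laver | Finite sum of hereditarily indecomposable orders | Finite sum of indecomposable orders |
| One summand | Proposition 3.1 | Lemmas 2 and 3 |
| Three types of infinite blocks | Sections 4 and 5 | Not needed |
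| General finite sums | Lemmas 6.1–6.5 | Lemma 1 |
| Atomlessness and size | Two further arguments (Proposition 2.7) | The same construction as for σ-closure |

**Why the blocks disappear.** Lemma 1 says that taking unions identifies $\prod_i\mathbb P(L_i)$ with a *dense* subset of $\mathbb P(L)$. In particular, the two posets are forcing equivalent.

This subset can be proper. Let $L=\sum_{n\in\mathbb Z}W_n$ with each $W_n\cong\omega$. It has the shortest decomposition $L_1=\sum_{n<0}W_n$, $L_2=\sum_{n\ge0}W_n$. Deleting all but one point of $W_{-1}$ leaves a copy of $L$. Its trace on $L_1$ has a maximum, so it is not a copy of $L_1$. The blocks in [2] serve to obtain an exact product, but density is enough for the theorem.

**Coloured orders.** Suppose that the points of $L$ are coloured with finitely many colours and that all embeddings must preserve colours. Laver's well-quasi-ordering theorem holds for countable orders labelled in any better-quasi-order [8], in particular in a finite antichain. The derivation of the Fact and all of Section 2 then apply word for word. So the Theorem also holds for finitely coloured, countably infinite scattered orders. Non-scattered coloured orders are treated in [6].
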